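\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\bbE}{\mathbf{E}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mv}{\mathsf{m}}
\newcommand{\cE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A central limit theorem for random Zeckendorf games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Start with $N$ copies of the number $1$, and combine or split Fibonacci numbers by means of their recurrence until the Zeckendorf decomposition of $N$ is reached. Such a sequence of moves is called a Zeckendorf game. Baird-Smith, Epstein, Flint and Miller conjectured that the length of the game is asymptotically Gaussian when each move is chosen uniformly among the legal ones. We prove this conjecture, as well as its analogue for a game chosen uniformly among all games. In both models we obtain the asymptotics of the mean, the variance and all higher moments, together with a local limit theorem. We also determine the number of games up to a factor $\exp(O(\log^6N))$.
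\end{abstract}

\maketitle

\section{Introduction}

Let $F_1=1$, $F_2=2$ and $F_{k+1}=F_k+F_{k-1}$. The \emph{Zeckendorf game} on a positive integer $N$ starts from $N$ copies of $F_1$. A move replaces two of the current numbers according to one of the rules
\begin{align*}
C_1&:\ F_1,F_1\to F_2, & C_k&:\ F_{k-1},F_k\to F_{k+1}\quad(k\ge2),\\
S_2&:\ F_2,F_2\to F_1,F_3, & S_k&:\ F_k,F_k\to F_{k-2},F_{k+1}\quad(k\ge3).
\end{align*}
The $C_k$ are the \emph{combining} moves and the $S_k$ are the \emph{splitting} moves. Play stops when no move is possible, that is, at the \emph{Zeckendorf decomposition}: the unique way of writing $N$ as a sum of distinct, nonconsecutive Fibonacci numbers. A \emph{game} is a complete sequence of moves. For example, $C_1C_1S_2C_1C_3C_1$ is a game of length six on $N=7$. With exponents denoting multiplicities, it reads
\[
\{1^7\}\to\{1^5,2\}\to\{1^3,2^2\}\to\{1^4,3\}\to\{1^2,2,3\}\to\{1^2,5\}\to\{2,5\}.
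\]
Let $X_N$ be the length of the game under \emph{random play}, in which each move is chosen uniformly among the rules that currently apply. Let $Y_N$ be the length of a game chosen uniformly from the set $\Omega_N$ of all games on $N$.

The game is due to Baird-Smith, Epstein, Flint and Miller \cite{BEFM}, who conjectured in 2018 that $X_N$ is asymptotically Gaussian. Li et al.\ \cite[Conjecture 1.5]{LLM} added, on the basis of simulations, that the number of splitting moves should have mean and variance close to $0.215N$. (The number of combining moves is the same in all games.) The extremal lengths are well understood: the shortest game was found in \cite{BEFM}, and the longest in \cite{Cus,AlbLong}. The closest work on the conjecture is that of Cheigh et al.\ \cite{Che}, who studied both $X_N$ and $Y_N$ and observed numerically that $Y_N$ also looks Gaussian. They proved that both lengths are asymptotically equidistributed modulo any fixed integer. They also partitioned $\Omega_N$ into classes on most of which the conditional law of the length is nearly Gaussian. This does not control how the conditional mean varies between classes, and to our knowledge even the convergence of $\bbE[X_N]/N$ and $\bbE[Y_N]/N$ has remained open.

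We prove Gaussianity in both models.

\begin{theorem}\label{th:main}
Let $Z\sim\mathcal N(0,1)$. There are positive constants $\mu_X,\sigma_X,\mu_Y,\sigma_Y$ such that, as $N\to+\infty$,
\[
\frac{X_N-\mu_XN}{\sigma_X\sqrt N}\stackrel{w}{\longrightarrow}Z
\qquad\text{and}\qquad
\frac{Y_N-\mu_YN}{\sigma_Y\sqrt N}\stackrel{w}{\longrightarrow}Z.
\]
\end{theorem}

We deduce this from the following estimates for the moments.

\begin{theorem}\label{th:mom}
There are positive constants $\mu_X,\sigma_X,\mu_Y,\sigma_Y$ such that, for every integer $m\ge1$ and every $\veps>0$,
\begin{align}
\bbE\big[(X_N-\mu_XN)^m\big]&=\sigma_X^m\,\bbE[Z^m]\,N^{m/2}+O\big(N^{(m-1)/2}\log^4N\big),\label{eq:momX}\\
\bbE\big[(Y_N-\mu_YN)^m\big]&=\sigma_Y^m\,\bbE[Z^m]\,N^{m/2}+O\big(N^{m/2-1/8+\veps}\big).\label{eq:momY}
\end{align}
The implied constants depend only on $m$ and $\veps$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main} from Theorem \ref{th:mom}]
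Each moment of either normalized length tends to the corresponding moment of $Z$. The normal law is determined by its moments, so weak convergence follows \cite[Theorem 30.2]{Bil}.
\end{proof}

The convergence also holds for individual probabilities.

\begin{theorem}\label{th:llt}
As $N\to+\infty$,
\[
\sup_{j\in\mathbb Z}\left|\sigma_X\sqrt N\;\bbP(X_N=j)-\frac1{\sqrt{2\pi}}\exp\left(-\frac{(j-\mu_XN)^2}{2\sigma_X^2N}\right)\right|\to0.
\]
The same is true for $Y_N$ with $\mu_Y$ and $\sigma_Y$.
\end{theorem}

To analyze $Y_N$ we have to count games. An exponential lower bound, given by a product of Catalan numbers, appears in \cite{Che}. We find the exact growth rate.

\begin{theorem}\label{th:count}
There is a constant $\kappa>0$ such that $\log|\Omega_N|=\kappa N+O(\log^6N)$.
\end{theorem}

The constants $\mu_Y$, $\sigma_Y$ and $\kappa$ are expressed in \eqref{eq:constants} through the solution of an explicit system of equations. Solving it numerically gives $\mu_Y\approx2.42$, $\sigma_Y^2\approx0.18$ and $\kappa\approx4.77$; these approximations are not used in the proofs. The constants $\mu_X$ and $\sigma_X$ are obtained only as limits. In particular, we do not verify the value $0.215$ that the simulations in \cite{LLM} suggest for $\mu_X-1$ and $\sigma_X^2$.

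Section \ref{sec:game} collects the invariants of the game, and Section \ref{sec:rec} solves a perturbed Fibonacci recurrence. In Section \ref{sec:play} a coupling shows that $X_N$ is almost additive along the Zeckendorf decomposition of $N$. In Section \ref{sec:uniform} we represent the uniform game as a conditioned Poisson process, prove Theorem \ref{th:count}, and derive an exact identity for the length. Theorems \ref{th:mom} and \ref{th:llt} are proved in Sections \ref{sec:mom} and \ref{sec:llt}.

\subsection*{Convention}

\begin{itemize}[leftmargin=*,align=left,itemsep=6pt]
\item We write $\vphi=(1+\sqrt5)/2$. The integer $n=n(N)$ is defined by $F_n\le N<F_{n+1}$, so that $n\asymp\log N$. We assume that $N$ is large whenever this is needed.
\item The letter $c$ without a subscript is a positive constant that may change from line to line. Implied constants may depend on the order of a moment and on $\veps$, but never on $N$.
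\item We set $S_1:=C_1$ and $X_0:=0$. The moves $S_k$ and $C_k$ are said to have \emph{level} $k$.
\end{itemize}

\section{The game and its invariants}\label{sec:game}

\subsection{Move counts}

A \emph{position} is a vector $h=(h_1,h_2,\ldots)$ of nonnegative integers with $\sum_kh_kF_k=N$. We think of $h_k$ as the number of tokens in bin $k$. The game starts at $Ne_1$, where $e_k$ is the $k$-th unit vector, and ends at $z(N)$, where $z(m)$ is the vector of Zeckendorf digits of $m$. Put
\[
v(h):=\sum_{k\ge2}h_kF_k=N-h_1,\qquad \|h\|:=\max_{k\ge2}h_k.
\]
A move $\mv$ adds a fixed vector $\Delta(\mv)$ to the position. No move takes from and adds to the same bin, so a sequence of moves is legal exactly when all coordinates stay nonnegative. One checks that $\Delta(C_k)=\Delta(C_{k-1})+\Delta(S_k)$ for $k\ge2$, whence
\begin{equation}\label{eq:relation}
\Delta(C_k)=\Delta(S_1)+\cdots+\Delta(S_k).
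\end{equation}
For $k\ge1$, define a function $U_k$ on moves and on positions by
\[
U_k(S_j):=\one_{\{j=k\}},\qquad U_k(C_j):=\one_{\{j\ge k\}},\qquad U_k(h):=\sum_{j>k}(F_{j-k+1}-1)h_j.
\]
The first assertion below is essentially \cite[Lemma 2.3]{Che}; see also \cite[Theorem 3.2]{AlbVar}.

\begin{lemma}\label{le:U}
A move $\mv$ increases $U_k(h)$ by $U_k(\mv)$. Moreover, for every position $h$,
\begin{equation}\label{eq:U}
0\le\vphi^{1-k}v(h)-U_k(h)\le2n\|h\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_j=F_{j-k+1}-1$ for $j\ge k$ and $G_j=0$ for $j<k$. Then $G_2-2G_1=\one_{\{k=1\}}$, and $G_{j+1}-G_j-G_{j-1}=\one_{\{j\ge k\}}$ for $j\ge2$. This proves the first assertion for the moves $C_j$, and \eqref{eq:relation} extends it to the $S_j$.

Binet's formula gives $|\vphi^{1-k}F_j-F_{j-k+1}|<1$ for $j\ge k$, while $\vphi^{1-k}F_j\le1$ for $j<k$. Thus $0\le\vphi^{1-k}F_j-G_j\le2$ for all $j$. Multiplying by $h_j$ and summing over $2\le j\le n$ yields \eqref{eq:U}.
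\end{proof}

A legal move has some level $k<n$ and increases $U_k$ by one. Since $\sum_{k\ge K}\vphi^{1-k}=\vphi^{3-K}$ and $\vphi^2<3$, we obtain the following bounds.

\begin{corollary}\label{co:moves}
Let $K\ge1$. A legal sequence of moves from $h$ to $h'$ contains at most
\[
\vphi^{3-K}\max\{v(h')-v(h),0\}+2n^2\|h\|
\]
moves of level at least $K$. Its total length is also at most $3v(h')\le3N$.
\end{corollary}

\subsection{Switches}\label{sec:switch}

The words $S_1C_2$ and $S_1S_1S_2$ are both legal at any position with $h_1\ge4$, and both add $e_3-3e_1$. This is the simplest of the parity swaps studied in \cite{Che}. A \emph{switch} of a game is an occurrence of one of these two words, as consecutive moves, that starts at a position with $h_1\ge4$.

A switch consists of one move other than $S_1$ and some of the moves $S_1$ immediately before it. Hence distinct switches are disjoint, and exchanging the two words at one switch neither creates nor destroys any other. Call two games \emph{equivalent} if they differ by such exchanges. In both of our models, conditionally on the equivalence class, the choices at the switches are independent. The length is then a constant plus a sum of independent Bernoulli variables. Let $V$ denote its conditional variance.

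\begin{lemma}\label{le:V}
Under random play, $\bbP(V<cN)\le e^{-cN}$. In particular, $\Var[X_N]\ge cN$.
\end{lemma}

\begin{proof}
Suppose that there are $\ell$ legal moves at a position with $h_1\ge4$, and $\ell'$ and $\ell''$ legal moves after $S_1$ has been played once and twice. Only $C_2$, $S_2$ and $C_3$ can have become legal, so $\ell',\ell''\le\ell+3\le4\ell$. The two words have probabilities $1/(\ell\ell')\ge1/(4\ell^2)$ and $1/(\ell\ell'\ell'')$. A switch at this position therefore contributes $\ell''/(1+\ell'')^2\ge1/(16\ell)$ to $V$.

Let $t_0=\lfloor N/4\rfloor$, and let $\ell_t$ be the number of legal moves after $t$ moves. We have $h_1\ge4$ up to time $t_0$. If $h$ is the position at time $t_0$, then the number of moves $S_1$ played so far is at least
\[
U_1(h)-U_2(h)=\sum_{j\ge2}(F_j-F_{j-1})h_j\ge\frac{v(h)}3\ge\frac{t_0}9.
\]
By Azuma's inequality, $\sum_{t<t_0}\ell_t^{-1}\ge t_0/10$ outside an event of probability $e^{-cN}$. In that case $\sum_{t<t_0}\ell_t^{-3}\ge t_0/1000$ by convexity.

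Let $I_t$ indicate that moves $t+1$ and $t+2$ form the word $S_1C_2$. Given the first $t$ moves, $I_t/\ell_t$ has mean at least $\ell_t^{-3}/4$. Azuma's inequality, applied to even and odd $t$ separately, now gives $16V\ge\sum_{t<t_0}I_t/\ell_t\ge cN$ outside an event of probability $e^{-cN}$.
\end{proof}

\section{Asymptotics for a Fibonacci recurrence}\label{sec:rec}

All moments of $X_N$ will satisfy one linear recurrence, with inhomogeneous terms that involve lower moments. Treating the moments inductively through a single estimate for that recurrence is a known technique; see, for instance, \cite{LM} for gaps in Zeckendorf decompositions and \cite{CJS} for the absorption time of a shuffling chain. We need the following estimate.

\begin{lemma}\label{le:transfer}
Let $\gamma,b\ge0$, and let $\{a(N)\}_{N\ge0}$ be a real sequence such that
\begin{equation}\label{eq:generic}
a(F_j+r)=a(F_j)+a(r)+O\big(F_j^\gamma j^b\big)
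\end{equation}
uniformly for $j\ge2$ and $0\le r\le F_{j-1}$. Then there is a constant $\alpha$ such that
\[
a(N)=\alpha N+\begin{cases}O(N^\gamma n^{b+1}),&\text{if $\gamma\in\{0,1\}$},\\ O(N^\gamma n^{b}),&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
Put $y_j=a(F_{j+1})+a(F_j)/\vphi$. Taking $r=F_{j-1}$ in \eqref{eq:generic} gives $y_j=\vphi y_{j-1}+O(\vphi^{\gamma j}j^b)$. We divide by $\vphi^j$ and sum, obtaining
\[
y_j=\alpha\vphi^{j+1}+O\big(\vphi^{\gamma j}j^{b'}\big)
\]
for some $\alpha$, where $b'=b+1$ if $\gamma=1$ and $b'=b$ otherwise. Since $F_{j+1}+F_j/\vphi=\vphi^{j+1}$, the numbers $d_j=a(F_j)-\alpha F_j$ satisfy $d_{j+1}=-d_j/\vphi+O(\vphi^{\gamma j}j^{b'})$. Hence $d_j=O(\vphi^{\gamma j}j^{b'})$.

For general $N$, use \eqref{eq:generic} to remove the Zeckendorf summands one at a time, largest first. This gives $a(N)-\alpha N=O\big(\sum_{j\le n}\vphi^{\gamma j}j^{b'}\big)$, which is the stated bound.
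\end{proof}

\section{Random play}\label{sec:play}

For $p\ge1$, let $d_p$ be the Wasserstein distance between the laws of two random variables, namely the least $L^p$ norm of their difference over all couplings. The aim of this section is the following result.

\begin{theorem}\label{th:add}
Fix $p\ge1$. Uniformly for $j\ge2$ and $0\le r\le F_{j-1}$,
\[
d_p\big(X_{F_j+r},\,X_{F_j}+X'_r\big)=O(j^3),
\]
where $X'_r$ is a copy of $X_r$ independent of $X_{F_j}$.
\end{theorem}

We sometimes run random play in continuous time, with each legal move occurring at rate one. The generator is
\[
\mathcal Lf(h)=\sum_{\mv\text{ legal at }h}\big(f(h+\Delta(\mv))-f(h)\big).
\]

\subsection{Heights of the bins}

For $k\ge2$, put $f_k(h):=3h_k+\one_{\{h_{k+1}=0\}}$. At most twelve moves change $f_k$, each by at most $7$.

\begin{lemma}\label{le:drift}
If $k\ge2$ and $h_k\ge2$, then $\mathcal Lf_k(h)\le-1$.
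\end{lemma}

\begin{proof}
We first add up the changes of $h_k$ over the legal moves other than $C_{k+1}$. The move $S_k$ is legal and contributes $-2$, and $S_{k+2}$ contributes at most $1$. The moves of level $k-1$ contribute at most $2$. If one of them is legal, then $h_{k-1}\ge1$, so $C_k$ is legal and contributes $-1$. The total is thus at most $0$.

If $h_{k+1}=0$, then $S_k$ lowers the indicator in $f_k$ and no move raises it, so $\mathcal Lf_k\le-1$. If $h_{k+1}\ge1$, then $C_{k+1}$ is legal and lowers $h_k$. At most two legal moves empty bin $k+1$: these are $C_{k+1}$ and $C_{k+2}$ if $h_{k+1}=1$, and $S_{k+1}$ if $h_{k+1}=2$. Hence $\mathcal Lf_k\le-3+2$.
\end{proof}

\begin{corollary}\label{co:height}
For each $p\ge1$ there is $H\ge1$ with the following property. Under random play from a position with $\|h\|\le1$, the probability of ever visiting a position with $\|h\|>Hn$ is at most $N^{-p}$.
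\end{corollary}

\begin{proof}
We work in discrete time and take $\theta=1/600$. If $h_k\ge2$, then
\[
\mathcal Le^{\theta f_k}\le(-\theta+12\cdot49\,\theta^2)\,e^{\theta f_k}\le0,
\]
so the next move does not increase the expectation of $e^{\theta f_k}$. If $h_k\le1$, then $f_k\le7$ after the next move. Consequently $\bbE[e^{\theta f_k}]\le(t+1)e^{7\theta}$ after $t$ moves. Now apply Markov's inequality and a union bound over $t\le3N$ and $k\le n$.
\end{proof}

\subsection{Checkpoints}

For $0\le m\le N$, the \emph{$m$-th checkpoint} is the position
\[
z_N(m):=z(m)+(N-m)e_1.
\]
For $m\le N-2$, let $\tau_m$ be the first time at which $v>m$. It is finite because $v(z(N))\ge N-1$. We show that most checkpoints in a long window are visited with probability bounded away from zero.

\begin{lemma}\label{le:hit}
There are absolute constants $A\ge1$ and $\theta_0>0$ with the following property. Let $h$ be a position, let $M\ge\max\{n,\|h\|\}$, and let $a$ and $D$ be integers such that
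\[
a\ge v(h),\qquad D\ge A\big(a-v(h)+M^3\big),\qquad a+D\le N-1.
\]
Then random play from $h$ makes at most $8D$ moves up to time $\tau_{a+D-1}$. Moreover, more than half of the integers $m\in[a,a+D)$ satisfy
\begin{equation}\label{eq:hit}
\bbP\big(z_N(m)\text{ is visited before }\tau_m\big)\ge\theta_0.
\end{equation}
\end{lemma}

\begin{proof}
We work in continuous time and write $\tau=\tau_{a+D-1}$. Absolute constants $K\ge3$, $A_1$, $K'$ and $A$, all integers, will be chosen in this order. At time $\tau$ we have $v\le a+D+1\le v(h)+2D$. Also $2n^2\|h\|\le2M^3\le2D/A$. By Corollary \ref{co:moves}, at most $8D$ moves are made, and so $\bbE[\tau]\le8D$.

Call a position $g$ \emph{tame} if it has no legal move of level at least $K$ and $\sum_{k=2}^{K-1}g_kF_k\le A_1$. Otherwise call it \emph{wild}. We first bound the time spent in wild positions.

The expected time before $\tau$ during which a given move is legal equals the expected number of times it is played. By Corollary \ref{co:moves}, the expected time during which some move of level at least $K$ is legal is therefore at most $(2\vphi^{3-K}+2/A)D$. Next, Lemma \ref{le:drift} gives $\mathcal L(f_k^2)\le-2f_k+O(1)$ when $h_k\ge2$. The same bound is trivial when $h_k\le1$. By Dynkin's formula,
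\[
2\,\bbE\int_0^\tau f_k\,dt\le f_k(h)^2+O(\bbE[\tau])=O(D),
\]
with an absolute implied constant. Hence the expected wild time before $\tau$ is at most
\[
\big(2\vphi^{3-K}+2/A+O(F_{K+1}/A_1)\big)D\le D/40
\]
for suitable $K$ and $A_1$ and all large $A$.

Only $S_1$ and $C_2$ increase $v$, by $2$ and $1$ respectively. So an occurrence of $S_1$ is the jump at $\tau_m$ for at most two values of $m$, and an occurrence of $C_2$ for at most one. Each of these moves has rate at most one, whence
\[
\sum_{m=a}^{a+D-1}\bbP\big(\text{the position just before $\tau_m$ is wild}\big)\le\frac{3D}{40}.
\]
It follows that all but at most $3D/20$ values of $m$ satisfy
\begin{equation}\label{eq:tame}
\bbP\big(\text{a tame position with $v\in\{m-1,m\}$ is visited before $\tau_m$}\big)\ge\tfrac12.
\end{equation}

Choose $K'>K$ with $F_{K'-1}\ge10(A_1+1)$. Let $r(m)<F_{K'}$ be the sum of the Zeckendorf summands of $m$ with index below $K'$. If $r(b)=0$, then $r(b+i)=i$ for $0\le i<F_{K'-1}$, so the zeros of $r$ are at least $F_{K'-1}$ apart. Every $m$ with $r(m)\le A_1$ lies in $[b,b+A_1]$ for such a zero $b$. The number of these $m$ in $[a,a+D)$ is thus at most $D/10+2(A_1+1)$, which is at most $D/5$ if $A$ is large. Hence more than half of the integers $m\in[a,a+D)$ satisfy both \eqref{eq:tame} and $r(m)\ge A_1+1$.

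Fix such an $m$, and let $g$ be tame with $v(g)\in\{m-1,m\}$. The part of $g$ in bins $K,K+1,\ldots$ is a Zeckendorf decomposition $z(m')$ with $0\le m-m'\le A_1+1\le r(m)$. Subtracting at most $r(m)$ from $m$ does not alter its digits of index at least $K'$. Therefore $g$ agrees with $z(m)$ in bins $K',K'+1,\ldots$.

The tokens of $g$ in bins $2,\ldots,K'-1$, together with $m-v(g)$ tokens from bin $1$, thus have total value $r(m)$. Play with these tokens alone until they form $z(r(m))$. This takes at most $3F_{K'}$ moves, keeps $v\le m$, and ends at $z_N(m)$. Along the way no move of level above $K'$ is legal, so random play follows this path with probability at least $(2K')^{-3F_{K'}}$. The strong Markov property and \eqref{eq:tame} give \eqref{eq:hit}.
\end{proof}

\subsection{Approximate additivity}

Let $X(h)$ be the number of moves under random play from the position $h$.

\begin{lemma}\label{le:couple}
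Fix $p\ge1$. Uniformly for $1\le N'\le N$,
\[
d_p\big(X_N,\ X_{N'}+X(z_N(N'))\big)=O(n^3),
\]
where the two summands are independent.
\end{lemma}

\begin{proof}
Play a game on $N$ and a game on $N'$ with identical moves until $v\ge N'-1$. This is possible because, before that time, both have at least two tokens in bin $1$ and so have the same legal moves. Let $h$ be the position reached by the game on $N$. Finish the game on $N'$, which takes at most $3+2n^2\|h\|$ further moves. Now start a second game on $N$ from $h'=z_N(N')$. Both $v(h)$ and $v(h')$ lie in $\{N'-1,N'\}$.

Take $H$ from Corollary \ref{co:height}, and put $M=Hn$ and $D=\lceil A(2+M^3)\rceil$. We couple the two games on $N$ in rounds. A round starts from positions $h,h'$ with $|v(h)-v(h')|\le2$, and we set $a=\max\{v(h),v(h')\}$.
\begin{enumerate}[label=\textbf{(\alph*)},leftmargin=*,itemsep=6pt]
\item If $\max\{\|h\|,\|h'\|\}>M$, finish the two games independently.
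\item Otherwise, if $a+D>N-1$, do the same. By Corollary \ref{co:moves}, each game has at most $8D$ moves left.
\item Otherwise, by Lemma \ref{le:hit}, some $m\in[a,a+D)$ satisfies \eqref{eq:hit} for both starting positions. Run the games independently, each until it visits $z_N(m)$ or has $v>m$. If both stop at $z_N(m)$, let them make identical moves from then on. If not, continue each until $v>m$ and start a new round. Both then have $v\in\{m+1,m+2\}$.
\end{enumerate}
Whenever a game moves, its move is uniform among its legal moves, given all that has happened before. Hence each game has the correct law, and the second game on $N$ is independent of the game on $N'$.

A round of type \textbf{(c)} uses at most $8D$ moves of each game, and it merges the games with conditional probability at least $\theta_0^2$. The number $R$ of such rounds thus has bounded moments of every order. Outside an event of probability $2N^{-p}$, neither game on $N$ ever has $\|h\|>M$, and then
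\[
\big|X_N-X_{N'}-X(z_N(N'))\big|\le3+2n^2M+16D(R+1).
\]
On the exceptional event the left-hand side is at most $6N$. Since $D=O(n^3)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:add}]
Suppose first that $r<F_{j-1}$, and apply Lemma \ref{le:couple} with $N=F_j+r$ and $N'=F_j$. From the position $z_N(F_j)=e_j+re_1$, the $r$ tokens in bin $1$ can only produce tokens in bins up to $j-2$. The token in bin $j$ is never used, so $X(z_N(F_j))$ has the law of $X_r$. This proves the theorem for such $r$.

Next take any $N\ge2$ and $N'=N-1$. Corollary \ref{co:moves} gives $X(z_N(N-1))\le6+2n^2$, so $d_p(X_N,X_{N-1})=O(n^3)$. The case $r=F_{j-1}$ now follows from the case $r=F_{j-1}-1$ by the triangle inequality.
\end{proof}

\section{The uniform measure}\label{sec:uniform}

\subsection{A weighting of the moves}

Games are lattice paths in an orthant. As is customary in the enumeration of such paths (see, for example, \cite{DW}), we weight the steps so that all paths with given endpoints have the same weight. Here the dimension grows with $N$ and the coordinates evolve on different scales, so we prove the required estimates directly.

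For positive numbers $s_1,s_2,\ldots$, put $c_k:=s_1\cdots s_k$, $w(S_k):=s_k$ and $w(C_k):=c_k$. Thus $w(\mv)=\prod_ks_k^{U_k(\mv)}$. We want $w$ to be a probability distribution on the moves under which $U_k$ has mean $\lambda\vphi^{1-k}$ for some $\lambda>0$. This amounts to the system
\begin{equation}\label{eq:system}
s_k+\sum_{j\ge\max\{k,2\}}c_j=\lambda\vphi^{1-k}\quad(k\ge1),\qquad\lambda+\sum_{k\ge2}s_k=1.
\end{equation}

\begin{lemma}\label{le:weights}
The system \eqref{eq:system} has a unique positive solution. It satisfies $\vphi^{-2}\le\lambda\le1$, $s_k\asymp\vphi^{-k}$ and $c_k\le\vphi^{-k(k-1)/2}$.
\end{lemma}

\begin{proof}
On the compact convex set $\{s:0\le s_k\le\vphi^{1-k}\text{ for all }k\}\subset\ell^1$, define
\[
R_k(s)=1+\sum_{j\ge\max\{k,2\}}\ \prod_{i\le j,\ i\ne k}s_i,\qquad
\lambda(s)=\Big(1+\sum_{k\ge2}\frac{\vphi^{1-k}}{R_k(s)}\Big)^{-1}.
\]
The product is at most $\vphi^{-(j-1)(j-2)/2}$. So these functions are continuous, with $1\le R_k\le3$ and $\vphi^{-2}\le\lambda(s)\le1$. By Schauder's theorem, the map $s\mapsto(\lambda(s)\vphi^{1-k}/R_k(s))_{k\ge1}$ has a fixed point. Its fixed points are exactly the positive solutions of \eqref{eq:system}, and they obey the stated bounds.

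For two solutions $w$ and $w'$, the relative entropy of $w$ with respect to $w'$ is $\lambda\sum_k\vphi^{1-k}\log(s_k/s'_k)$. The reverse relative entropy is $-\lambda'$ times the same sum. Both are nonnegative, so both vanish and $w=w'$.
\end{proof}

\begin{definition}
In the space $L^2(w)$ of functions on the moves, let $\mathcal U$ be the closed span of $U_1,U_2,\ldots$. Let $\rho$ be the orthogonal projection of the constant function $1$ onto $\mathcal U^\perp$, and let $q:=\langle\rho,\rho\rangle=\langle\rho,1\rangle$. We set
\begin{equation}\label{eq:constants}
\mu_Y:=\frac1\lambda,\qquad\sigma_Y^2:=\frac{q}{\lambda(1-q)},\qquad\kappa:=\sum_{k\ge1}\vphi^{1-k}\log\frac1{s_k}.
\end{equation}
For $k\ge2$, we also put $x_k:=-c_k\rho(C_k)$.
\end{definition}

\begin{lemma}\label{le:rho}
We have $0<q<1$, $\rho(S_k)=O(1)$ and $\rho(C_k)=O(k)$. Furthermore,
\begin{equation}\label{eq:x}
s_i\rho(S_i)=\sum_{k\ge\max\{i,2\}}x_k\quad(i\ge1),\qquad q=\sum_{k\ge2}(k-1)x_k.
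\end{equation}
Every game $\mv_1\cdots\mv_L$ on $N$ satisfies
\begin{equation}\label{eq:rhosum}
\sum_{i=1}^L\rho(\mv_i)=L-(1-q)\frac N\lambda+O(n^2).
\end{equation}
\end{lemma}

\begin{proof}
Each $f\in\mathcal U$ satisfies $f(C_k)=\sum_{i\le k}f(S_i)$, since this condition is closed and holds for every $U_j$. Thus $1\notin\mathcal U$, and $q>0$. Also $\langle1,U_1\rangle>0$, so $q<1$. Taking $f=1-\rho$, we see that $1-\rho=\sum_ka_kU_k$ pointwise, where $a_k=1-\rho(S_k)$.

The first identity in \eqref{eq:x} says that $\langle\rho,U_i\rangle=0$. The crude bound $|\rho(S_i)|\le s_i^{-1/2}$ gives $\rho(C_k)=O(\vphi^{k/2})$, and so $x_k=O(\vphi^{-k^2/3})$. That identity then yields $\rho(S_i)=O(1)$, and hence $\rho(C_k)=O(k)$. Summing it over $i$ gives $\langle\rho,1\rangle=\sum_kkx_k-\sum_kx_k$, which is the second identity.

Finally, by Lemma \ref{le:U},
\[
\sum_{i=1}^L\big(1-\rho(\mv_i)\big)=\sum_{k\le n}a_kU_k(z(N))=N\sum_{k\ge1}a_k\vphi^{1-k}+O(n^2),
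\]
and $\lambda\sum_ka_k\vphi^{1-k}=\langle1-\rho,1\rangle=1-q$.
\end{proof}

\subsection{The number of games}

Let $\omega$ be a Poisson process of rate one on $(0,\infty)$ whose points are marked by independent moves with law $w$. The position at time $t$ is $Ne_1$ plus the sum of $\Delta(\mv)$ over the marks up to time $t$; for now, negative coordinates are allowed. Let $\cE_N$ be the event that some initial segment of the marks is a game on $N$.

By Lemma \ref{le:U}, every game on $N$ has the same probability
\[
\prod_{k}s_k^{U_k(z(N))}=\exp\big(-\kappa N+O(n^3)\big)
\]
of being an initial segment, and these events are disjoint. Hence, conditionally on $\cE_N$, the game is uniform on $\Omega_N$. Also $\bbP(\cE_N)=|\Omega_N|\exp(-\kappa N+O(n^3))$, so Theorem \ref{th:count} is a consequence of the next result.

\begin{theorem}\label{th:lower}
We have $\bbP(\cE_N)\ge\exp(-O(n^6))$.
\end{theorem}

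\begin{proof}
We construct a deterministic trajectory along which every bin in use holds a reserve of tokens, and then force $\omega$ to follow it.

\smallskip
\noindent\emph{Step 1: the trajectory.} Put $t_*=N/\lambda$, $\delta(t)=\min\{t,t_*-t\}$ and $y_k(t)=(\vphi^{-k}\delta(t))^{1/2}$. For $1\le k\le n+2$ and $0\le t\le t_*$, define
\[
g_k(t)=\lambda\vphi^{1-k}t-ny_k(t)-n(n+3-k),\qquad u_k(t)=\big\lfloor\max\{g_k(t),0\}\big\rfloor,
\]
and let $u_k=0$ for $k>n+2$. Then $u_k(1)=0$ for all $k$. Since $N\vphi^{1-n}=O(1)$, we also have $u_k\equiv0$ for $k\ge n$. The function $g_k$ is negative at $0$, convex on $[0,t_*/2]$, and increasing on $[t_*/2,t_*]$. So $u_k$ is nondecreasing. As $\delta(t)\le t$, we also have
\begin{equation}\label{eq:gneg}
g_k(t)\le0\quad\Longrightarrow\quad y_k(t)=O(n).
\end{equation}

Let $\hat h(t)=Ne_1+\sum_ku_k(t)\Delta(S_k)$, that is,
\[
\hat h_1=N-2u_1+u_2+u_3,\qquad\hat h_k=u_{k-1}-2u_k+u_{k+2}\quad(k\ge2).
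\]
Direct computation gives
\begin{align*}
N-2g_1+g_2+g_3&=N-\lambda t+(2-\vphi^{-1/2}-\vphi^{-1})ny_1+3n,\\
g_{k-1}-2g_k+g_{k+2}&=(2-\vphi^{1/2}-\vphi^{-1})ny_k+n\qquad(2\le k\le n).
\end{align*}
Since $2-\vphi^{1/2}-\vphi^{-1}>1/10$, we conclude that for $1\le k\le n$,
\begin{equation}\label{eq:reserve}
\hat h_k(t)\ge\frac{n(y_k(t)+1)}{10}-2-2\max\{-g_k(t),0\}.
\end{equation}

\smallskip
\noindent\emph{Step 2: stages.} Cut $[1,t_*/2]$ and $[t_*/2,t_*-1]$ into $O(n^2)$ intervals, called \emph{stages}, on each of which $\max\delta/\min\delta\in[1+\frac1{2n},1+\frac1n]$. Fix a stage $[t,t']$, and write
\[
\tau=t'-t,\qquad\nu_k=\tau\vphi^{-k},\qquad y_k=y_k(t),\qquad d_k=u_k(t')-u_k(t).
\]
Then $\tau\ge1/(2n)$, $n\nu_k\le y_k^2\le4n\nu_k$, and $|y_k(t')-y_k|\le y_k/n$. Consequently,
\begin{equation}\label{eq:incr}
g_k(t')-g_k(t)=\lambda\vphi^{1-k}\tau+O(y_k),\qquad0\le d_k=O(\nu_k+y_k+1).
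\end{equation}
Suppose that $d_k>0$, so that $k<n$ and $g_k(t')>0$. If $g_k(t)<0$, then \eqref{eq:gneg} and \eqref{eq:incr} give $|g_k(t)|=O(y_k^2/n+y_k)=O(y_k)$. Thus \eqref{eq:reserve} shows that
\begin{equation}\label{eq:reserve2}
d_k>0\quad\Longrightarrow\quad\min\{\hat h_k(t),\hat h_k(t')\}\ge\frac{n(y_k+1)}{20}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the moves of a stage.} Let $k_*$ be the largest $k\ge1$ with $\nu_k\ge n^2$, or $0$ if there is none. Note that $k_*<n$. For $j\ge2$, put $r(C_j)=\lfloor\tau c_j\rfloor$ if $j\le k_*$, and $r(C_j)=0$ otherwise. For $k\ge1$, put
\[
r(S_k)=d_k-\sum_{j\ge\max\{k,2\}}r(C_j).
\]
Then $\sum_\mv r(\mv)U_k(\mv)=d_k$ for all $k$, so $\sum_\mv r(\mv)\Delta(\mv)=\hat h(t')-\hat h(t)$ by \eqref{eq:relation}.

For $k\le k_*$ we have $y_k^2\ge n^3$, so $g_k$ is positive at $t$ and $t'$ by \eqref{eq:gneg}. From \eqref{eq:incr} and \eqref{eq:system},
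\[
r(S_k)=\tau s_k+O(\sqrt{n\nu_k})+\sum_{j\ge\max\{k,2\}}\big(\tau c_j-r(C_j)\big).
\]
The last sum is nonnegative and $O(n^2)$. As $\tau s_k\asymp\nu_k\ge n^2$, we get $r(S_k)\ge0$. For $k>k_*$ we have $r(S_k)=d_k=O(n^2)$. In summary, the $r(\mv)$ are nonnegative integers, they vanish at levels $n$ and above, and
\[
r(\mv)=\tau w(\mv)+O\big(\sqrt{n\tau w(\mv)}+n^2\big).
\]

The number of marks $\mv$ in the stage is Poisson with mean $\mu=\tau w(\mv)$. We claim that, for $\mv$ of level below $n$, it equals $r=r(\mv)$ with probability at least $\exp(-O(n^3))$. If $\mu\ge n^2$, this follows from the bound $e^{-\mu}\mu^r/r!\ge e^{-1-(r-\mu)^2/\mu}/\sqrt{r+1}$. If $\mu<n^2$, then $r=O(n^2)$, and either $r=0$ or $\mu\ge e^{-O(n)}$, so the claim follows from $r!\le r^r$. The moves of level at least $n$ have total mean $O(1)$. By independence, all counts in the stage take their prescribed values with probability at least $\exp(-O(n^4))$.

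\smallskip
\noindent\emph{Step 4: legality.} Given the counts, the times of the moves are independent and uniform on the stage. By the Dvoretzky--Kiefer--Wolfowitz inequality \cite{Mas}, the empirical distribution function of $r$ independent samples deviates from the true one by more than $x$ with probability at most $2e^{-2rx^2}$. So, with probability at least $1-4/n\ge1/2$, the count of every move $\mv$ stays within $(r(\mv)\log n)^{1/2}$ of its linear interpolation throughout the stage.

The moves that affect bin $k$ have levels between $k-1$ and $k+2$, and their counts are $O((y_k+1)^2)$ by \eqref{eq:incr}. If the stage starts at $\hat h(t)$, bin $k$ therefore stays within $O((y_k+1)\sqrt{\log n})$ of the linear interpolation between $\hat h_k(t)$ and $\hat h_k(t')$. When $d_k>0$, it stays nonnegative by \eqref{eq:reserve2}. When $d_k=0$, no token leaves bin $k$, because $S_k$, $C_k$ and $C_{k+1}$ all have $U_k=1$.

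We require this behavior in every stage, and no points in $(0,1]$. With probability at least $\exp(-O(n^6))$, the marks up to time $t_*-1$ then form a legal sequence that ends at $\hat h(t_*-1)$. At this position $U_k\ge\vphi^{1-k}N-O(n^2)\ge U_k(z(N))-O(n^2)$ for all $k\le n$. The next marks thus follow any fixed completion of the game with probability at least $\prod_{k\le n}s_k^{O(n^2)}=\exp(-O(n^4))$.
\end{proof}

\subsection{An exchange identity}

Let $\bbE_N$ denote expectation conditional on $\cE_N$. On $\cE_N$, let $L$ be the length of the game and $T$ the time of its last move. Conditionally on $\cE_N$, the length $L$ has the law of $Y_N$. Since times and marks are independent,
\begin{equation}\label{eq:T}
\bbE_N[T\mid L]=L.
\end{equation}

Put $B=N^{1/4}$, $J=\lceil3N/B\rceil$ and $K=\lfloor n^{2/3}\rfloor$. Note that $s_k=N^{-o(1)}$ uniformly for $k\le K+1$, while $c_K$ is smaller than every power of $1/N$. For $1\le j\le J$, the $j$-th \emph{block} is the time interval $((j-1)B,jB]$. Let $\xi_j(\mv)$ be the number of marks $\mv$ in it, and let
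\[
\eta_j(\mv):=\frac{\xi_j(\mv)}{Bw(\mv)}.
\]

\begin{definition}
A block is \emph{active} if the marks before it form a legal sequence that is not yet a complete game. It is \emph{open} if, in addition, $h_k\ge20B$ for all $k\le K+1$ at its start. An open block $j$ is \emph{good} if $\sum_\mv\xi_j(\mv)\sum_kU_k(\mv)\le5B$. We set
\[
G_k:=\sum_{j\text{ good}}\xi_j(C_k),\qquad
\Gamma:=\sum_{j\text{ good}}\ \sum_{k=2}^Kx_kB\Big(\prod_{i=1}^k\eta_j(S_i)-\eta_j(C_k)\Big).
\]
\end{definition}

In a good block, one move $C_k$ can be exchanged for the $k$ moves $S_1,\ldots,S_k$, placed anywhere in the block. This gives an exact identity.

\begin{lemma}\label{le:exchange}
For every function $f:\mathbb Z\to\mathbb R$,
\[
\bbE_N[\Gamma f(L)]=\sum_{k=2}^K\frac{x_k}{c_k}\,\bbE_N\big[G_k\big(f(L+k-1)-f(L)\big)\big].
\]
\end{lemma}

\begin{proof}
Fix $j$ and $2\le k\le K$. Form $\omega^S$ by adding to $\omega$ one point with each of the marks $S_1,\ldots,S_k$, at independent uniform times in block $j$. Form $\omega^C$ by adding one point with mark $C_k$ in the same way. The laws of $\omega^S$ and $\omega^C$ have densities $\prod_{i\le k}\eta_j(S_i)$ and $\eta_j(C_k)$ with respect to the law of $\omega$. This is Mecke's formula, and it follows from $\bbP(\xi=r-1)=\frac r\mu\bbP(\xi=r)$ for a Poisson variable $\xi$ of mean $\mu$.

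Both additions raise $\sum_\mv\xi_j(\mv)\sum_iU_i(\mv)$ by $k$, so block $j$ is good for $\omega^S$ exactly when it is good for $\omega^C$. Suppose that it is. It then contains at most $5B$ moves, so in both processes bins $1,\ldots,K+1$ hold at least $10B$ tokens throughout the block. In particular, no game ends there. The other bins are not affected by the added moves, and by \eqref{eq:relation} the two positions agree at the end of the block. Hence $\cE_N$ holds for both processes or for neither, and in the first case $L(\omega^S)=L(\omega^C)+k-1$. Therefore
\[
\bbE_N\Big[\one_{\{j\text{ good}\}}\prod_{i\le k}\eta_j(S_i)\,f(L)\Big]=\bbE_N\big[\one_{\{j\text{ good}\}}\,\eta_j(C_k)\,f(L+k-1)\big].
\]
Subtract $\bbE_N[\one_{\{j\text{ good}\}}\eta_j(C_k)f(L)]$ from both sides, multiply by $x_kB$, and sum over $j$ and $k$.
\end{proof}

\subsection{Estimates for the blocks}

Call an event \emph{negligible} if its probability is at most $\exp(-N^c)$ for some $c>0$ and all large $N$. By Theorem \ref{th:lower}, such an event remains negligible after conditioning on $\cE_N$. We may therefore make all estimates for the unconditioned process.

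Adapting the notation of \cite{EKY}, we write $\zeta\prec b$ if the event $\{|\zeta|>N^\veps b\}$ is negligible for every $\veps>0$. For quantities defined only on $\cE_N$, the event is intersected with $\cE_N$. All such bounds below are uniform in the indices $i,j,k$.

\begin{lemma}\label{le:select}
Let $b,M\ge1$ be bounded by a power of $N$. Let $\zeta_j$ be a function of the counts in block $j$, the same for every $j$, with $\bbE[\zeta_j]=0$, $\bbE[\zeta_j^2]\le N^{O(1)}$ and $\zeta_j\prec b$. Let $\mathcal J$ be a random set of blocks with $|\mathcal J|\prec M$, such that $\{j\in\mathcal J\}$ is determined by the earlier blocks. Then $\sum_{j\in\mathcal J}\zeta_j\prec b\sqrt M$.
\end{lemma}

\begin{proof}
Truncate $\zeta_j$ at $\pm N^\veps b$. Outside a negligible event this changes no term, and by the Cauchy--Schwarz inequality it changes the mean by $O(N^{-1})$. Since the selection depends only on earlier blocks, the selected variables form an initial segment of an independent sequence with the same law. Apply Hoeffding's inequality to each of the first $N^\veps M$ partial sums of that sequence.
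\end{proof}

\begin{lemma}\label{le:blocks}
Outside a negligible event, every open block is good. The number of blocks that are active but not open is $\prec\sqrt N$. Moreover, $T-N/\lambda\prec\sqrt N$.
\end{lemma}

\begin{proof}
The sum in the definition of a good block is compound Poisson with mean $\lambda\vphi^2B\le3B$. Its jumps have exponential moments by Lemma \ref{le:weights}, so Chernoff's bound proves the first assertion.

Fix $k\le K+1$, and call a block \emph{low} if $0\le h_k<20B$ at its start. Condition on $\omega$ up to the start of block $j$, and on all points with marks other than $S_k$. At the start of block $j+i$, the value of $h_k$ is then a constant minus twice a Poisson variable of mean $s_kBi$. That block is thus low with probability $O(B/\sqrt{s_kBi})$. Summing over $i\le J$, the conditional expected number of later low blocks is at most some deterministic $M=O(\sqrt{N/s_k})=N^{1/2+o(1)}$. By Markov's inequality and the strong Markov property, there are more than $r\lceil2M\rceil$ low blocks with probability at most $2^{-r}$. A union bound over $k\le K+1$ proves the second assertion.

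The points with $U_1=1$ form a Poisson process of rate $\lambda\ge\vphi^{-2}>1/3$. The largest deviation of its counting function from $\lambda t$ on $[0,3N]$ is $\prec\sqrt N$. At time $T$ this function equals $U_1(z(N))=N+O(n)$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{le:Gamma}
On $\cE_N$, we have
\begin{align}
G_k-c_k\frac N\lambda&\prec N^{3/4}\qquad(2\le k\le K),\label{eq:G}\\
\Gamma-\Big(L-qT-(1-q)\frac N\lambda\Big)&\prec N^{3/8}.\label{eq:Gamma}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{le:blocks}, we may replace good blocks by open blocks in $G_k$ and $\Gamma$. Whether a block is open or active is determined by the earlier blocks. We may also assume that $T<3N$, so that the active blocks are the first $\lceil T/B\rceil$.

The number of open blocks then differs from $N/(\lambda B)$ by $\prec\sqrt N$. Lemma \ref{le:select}, with $b=\sqrt B$ and $M=J$, gives $\sum_{j\text{ open}}(\xi_j(C_k)-c_kB)\prec\sqrt N$. This proves \eqref{eq:G}.

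For \eqref{eq:Gamma}, write
\[
\prod_{i\le k}\eta_j(S_i)=1+\sum_{i\le k}\big(\eta_j(S_i)-1\big)+Q_{j,k}.
\]
The variables $\eta_j(S_i)$ with $i\le K$ are independent, with mean $1$ and second moment at most $2$. So $Q_{j,k}$ is centered and has second moment at most $N^{O(1)}$. Moreover $\eta_j(S_i)-1\prec B^{-1/2}$, and $|Q_{j,k}|\le(\sum_{i\le k}|\eta_j(S_i)-1|)^2$ whenever this sum is at most $1$. Hence $BQ_{j,k}\prec1$. Since $\sum_k|x_k|<\infty$, Lemma \ref{le:select} shows that the terms $Q_{j,k}$ contribute $\prec\sqrt J=O(N^{3/8})$ to $\Gamma$.

The remaining contribution of an open block $j$ is
\[
\sum_\mv\rho_K(\mv)\big(\xi_j(\mv)-Bw(\mv)\big),
\]
where $\rho_K$ vanishes above level $K$, and otherwise
\[
\rho_K(S_i)=\frac1{s_i}\sum_{k=\max\{i,2\}}^Kx_k,\qquad\rho_K(C_k)=\rho(C_k)\quad(k\ge2).
\]
By \eqref{eq:x}, the function $\psi=|\rho-\rho_K|$ satisfies $\psi(S_i)\le s_i^{-1}\sum_{k\ge\max\{i,K+1\}}|x_k|=O(1)$. Also $\psi(C_k)=O(k)\one_{\{k>K\}}$ for $k\ge2$. Therefore
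\[
\sum_\mv w(\mv)\big(e^{\psi(\mv)}-1\big)\le\sum_{k>K}c_ke^{O(k)}=O(N^{-2}).
\]
It follows that the sum of $\psi$ over all marks in $(0,JB]$ has a bounded exponential moment. Replacing $\rho_K$ by $\rho$ in all open blocks thus causes an error $\prec1$.

It remains to sum $\zeta_j:=\sum_\mv\rho(\mv)\xi_j(\mv)-qB$ over the open blocks. This is a centered compound Poisson variable whose jumps have exponential moments, so $\zeta_j\prec\sqrt B$. By Lemmas \ref{le:select} and \ref{le:blocks}, its sum over the blocks that are active but not open is $\prec\sqrt B\,N^{1/4}=N^{3/8}$. Its sum over all active blocks differs from $\sum_{i\le L}\rho(\mv_i)-qT$ only by a part of the last such block, which is $\prec B$. Now \eqref{eq:rhosum} gives \eqref{eq:Gamma}.
\end{proof}

\section{Proof of Theorem \ref{th:mom}}\label{sec:mom}

\subsection{Moments under random play}

Theorem \ref{th:add} with $p=1$ shows that $a(N)=\bbE[X_N]$ satisfies \eqref{eq:generic} with $\gamma=0$ and $b=3$. By Lemma \ref{le:transfer},
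\begin{equation}\label{eq:mean}
\bbE[X_N]=\mu_XN+O(n^4)
\end{equation}
for a constant $\mu_X$. It is positive because $X_N\ge(N-1)/2$.

Put $W_N=X_N-\bbE[X_N]$. Centering at most doubles the distance $d_p$, so
\begin{equation}\label{eq:Wadd}
d_p\big(W_{F_j+r},\,W_{F_j}+W'_r\big)=O(j^3)\qquad(0\le r\le F_{j-1}),
\end{equation}
where $W'_r$ is a copy of $W_r$ independent of $W_{F_j}$.

\subsubsection{A preliminary bound}

We show by induction on the even integer $p$ that
\begin{equation}\label{eq:apriori}
\|W_N\|_p=O(\sqrt N).
\end{equation}
For $p=2$, let $\beta=0$. For $p\ge4$, choose $\beta$ with $\|W_N\|_{p-2}\le\beta\sqrt N$ for all $N$. Let $\beta_j$ be the maximum of $2\beta$ and the numbers $\|W_N\|_p/\sqrt N$ with $1\le N\le F_j$. We claim that, for $1\le r\le F_{j-1}$,
\[
\bbE\big[(W_{F_j}+W'_r)^p\big]\le\beta_j^p(F_j+r)^{p/2}.
\]
This is clear for $p=2$. For $p\ge4$, expand the power. Terms that contain a first moment vanish, and the other mixed terms sum to at most $(2\beta)^prF_j^{p/2-1}$. The claim follows because $F_j^{p/2}+r^{p/2}+rF_j^{p/2-1}\le(F_j+r)^{p/2}$.

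By \eqref{eq:Wadd}, we get $\beta_{j+1}\le\beta_j+O(j^3F_j^{-1/2})$. These increments are summable, which proves \eqref{eq:apriori}.

\subsubsection{The moment recurrence}

Write $M_m(N)=\bbE[W_N^m]$. From \eqref{eq:Wadd}, \eqref{eq:apriori} and H\"older's inequality, for $m\ge2$,
\begin{multline}\label{eq:momrec}
M_m(F_j+r)=M_m(F_j)+M_m(r)\\
+\sum_{i=2}^{m-2}\binom miM_i(F_j)M_{m-i}(r)+O\big(F_j^{(m-1)/2}j^3\big).
\end{multline}
For $m=2$ and $m=3$ the sum is empty, and Lemma \ref{le:transfer} gives
\[
M_2(N)=\sigma_X^2N+O(\sqrt N\,n^3),\qquad M_3(N)=O(Nn^4)
\]
for a constant $\sigma_X$. This constant is positive by Lemma \ref{le:V}. Thus the estimate
\begin{equation}\label{eq:central}
M_m(N)=\sigma_X^m\,\bbE[Z^m]\,N^{m/2}+O\big(N^{(m-1)/2}n^4\big)
\end{equation}
holds for $m\le3$.

Let $m\ge4$, and assume \eqref{eq:central} for all smaller orders. The main terms in \eqref{eq:central} are the moments of $\mathcal N(0,\sigma_X^2N)$, so they satisfy \eqref{eq:momrec} with no error. Subtracting, we find that $a(N)=M_m(N)-\sigma_X^m\bbE[Z^m]N^{m/2}$ satisfies \eqref{eq:generic} with $\gamma=(m-1)/2>1$ and $b=4$. Lemma \ref{le:transfer} then gives \eqref{eq:central} for $m$.

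Finally, $X_N-\mu_XN=W_N+O(n^4)$ by \eqref{eq:mean}, and \eqref{eq:momX} follows by the binomial theorem.

\subsection{Moments under the uniform measure}

Put $W=L-N/\lambda$, so that $|W|\le3N$. We apply Lemma \ref{le:exchange} with $f(L)=W^{m-1}$. The result will be an approximate form of Stein's identity for the normal law \cite{Ste}.

The left-hand sides of \eqref{eq:G} and \eqref{eq:Gamma}, multiplied by $\one_{\cE_N}$, have second moments at most $N^{O(1)}$. By the Cauchy--Schwarz inequality and Theorem \ref{th:lower}, negligible events therefore contribute $o(1)$ to the expectations below. From \eqref{eq:Gamma} and \eqref{eq:T},
\begin{equation}\label{eq:lhs}
\bbE_N\big[\Gamma W^{m-1}\big]=(1-q)\,\bbE_N[W^m]+O\Big(N^{3/8+\veps}\,\bbE_N\big[(1+|W|)^{m-1}\big]\Big).
\end{equation}

For the other side of the identity, note that
\[
(W+k-1)^{m-1}-W^{m-1}=(m-1)(k-1)W^{m-2}+O\big(K^m(1+|W|)^{m-3}\big)
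\]
for $k\le K$. Here and below, terms with a negative exponent are to be omitted. Lemma \ref{le:rho} gives $x_k/c_k=O(k)$ and $\sum_{k=2}^K(k-1)x_k=q+O(N^{-2})$. By \eqref{eq:G} and Lemma \ref{le:exchange},
\begin{multline}\label{eq:rhs}
\bbE_N\big[\Gamma W^{m-1}\big]=(m-1)\frac{qN}\lambda\,\bbE_N[W^{m-2}]\\
+O\Big(N^{3/4+\veps}\,\bbE_N\big[(1+|W|)^{m-2}\big]+N^{1+\veps}\,\bbE_N\big[(1+|W|)^{m-3}\big]\Big).
\end{multline}

Let $\widehat W=W/\sqrt N$. Comparing \eqref{eq:lhs} with \eqref{eq:rhs} and recalling \eqref{eq:constants}, we obtain, for every $m\ge1$,
\begin{equation}\label{eq:stein}
\bbE_N\big[\widehat W^m\big]=(m-1)\sigma_Y^2\,\bbE_N\big[\widehat W^{m-2}\big]+O\Big(N^{-1/8+\veps}\big(1+\bbE_N\big[|\widehat W|^{m-1}\big]\big)\Big).
\end{equation}
We may assume that $\veps<1/8$. For even $m$ we have $|\widehat W|^{m-1}\le1+\widehat W^m$, so \eqref{eq:stein} shows inductively that all even moments of $\widehat W$ are bounded. The error in \eqref{eq:stein} is therefore $O(N^{-1/8+\veps})$ for every $m$. Since $\bbE[Z]=0$ and $\bbE[Z^m]=(m-1)\bbE[Z^{m-2}]$, a second induction gives
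\[
\bbE_N\big[\widehat W^m\big]=\sigma_Y^m\,\bbE[Z^m]+O(N^{-1/8+\veps}).
\]
This is \eqref{eq:momY}, and $\sigma_Y>0$ by Lemma \ref{le:rho}. The proof of Theorem \ref{th:mom} is complete. \qed

\section{Proof of Theorem \ref{th:llt}}\label{sec:llt}

We pass from the central to the local limit theorem through the Bernoulli sum of Subsection \ref{sec:switch}. This device goes back to McDonald \cite{McD}; see also \cite{RR}.

We first extend Lemma \ref{le:V} to the uniform measure, under which $V$ is one quarter of the number of switches. Group the first $2\lfloor N/8\rfloor$ marks of $\omega$ into consecutive pairs. The number of pairs equal to $S_1C_2$ is binomial with success probability $s_1c_2$, so it is at least $cN$ outside an event of probability $e^{-cN}$. On $\cE_N$, each such pair is a switch. By Theorem \ref{th:lower}, the bound $\bbP(V<cN)\le e^{-cN}$ thus holds under the uniform measure too.

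Now let $(L,\mu,\sigma)$ stand for either $(X_N,\mu_X,\sigma_X)$ or $(Y_N,\mu_Y,\sigma_Y)$. The characteristic function of a Bernoulli variable with variance $u$ has modulus at most $e^{-u(1-\cos\theta)}$. Conditioning on the equivalence class, we find that
\begin{equation}\label{eq:char}
\big|\bbE[e^{i\theta L}]\big|\le\bbE\big[e^{-V(1-\cos\theta)}\big]\le2e^{-cN\theta^2}\qquad(|\theta|\le\pi).
\end{equation}
Let $\chi_N$ be the characteristic function of $(L-\mu N)/(\sigma\sqrt N)$. By Fourier inversion, the supremum in Theorem \ref{th:llt} is at most
\[
\frac1{2\pi}\int_{-\infty}^{\infty}\Big|\chi_N(t)\one_{\{|t|\le\pi\sigma\sqrt N\}}-e^{-t^2/2}\Big|\,dt.
\]
The integrand tends to zero pointwise by Theorem \ref{th:main}, and it is at most $3e^{-ct^2}$ by \eqref{eq:char}. Dominated convergence finishes the proof. \qed

\begin{remark}
Taking for $\theta$ the multiples of $2\pi/d$ in \eqref{eq:char} gives, in both models,
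\[
\Big|\bbP\big(L\equiv j\ (\mathrm{mod}\ d)\big)-\frac1d\Big|\le2e^{-cN/d^2}.
\]
This adds an exponential rate to the theorem of Cheigh et al.\ \cite{Che} that a random game among $d$ players, won by the last player to move, is asymptotically fair.
\end{remark}

\end{document}
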